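\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Wa}{\mathcal{W}}

\title{Time-Uniform Covariance Estimates for Multivariate Ensemble Kalman Filters: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Del Moral, Nasri and R\'emillard on the discrete-generation Ensemble Kalman filter: uniformly in time, and for possibly unstable signals, the sample covariance of $N+1$ particles has an error of order $N^{-1/2}$ and a downward bias of order $N^{-1}$. We measure errors relative to the exact Kalman covariance. A completion of the square shows that every step of the Riccati map contracts this relative error, and the theorem reduces to two geometric recursions. No Riccati stability theory and no Wishart theory are needed. The constants are explicit and the estimates hold for every $N\geq 1$. The argument also extends to partially observed signals.
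\end{abstract}

\section{Introduction}

\subsection{Ensemble Kalman filters}

The Ensemble Kalman filter (EnKF) of Evensen~\cite{evensen} replaces the covariance in the Kalman gain by the sample covariance of a system of particles. For linear Gaussian models, its convergence on finite time horizons was proved in~\cite{legland,mandel}. Time-uniform estimates were first obtained in continuous time; see~\cite{tugaut} and the review~\cite{bishop}. In discrete time, the one-dimensional case was treated by Del Moral and Horton~\cite{horton-1d}, and the multivariate case by Del Moral, Nasri and R\'emillard~\cite{dnr}. Two later articles address related models. The article~\cite{cheng} studies square-root filters without signal noise, whose covariance evolves deterministically after initialization, and~\cite{hoffmann} studies the mean-field limit.

The present article gives a simpler proof of the main result of~\cite{dnr}, their Theorem~2.1. The original proof telescopes the error along the Riccati semigroup. It controls the resulting matrix products with the Floquet-type formula of~\cite{horton}, which rests on the stabilizing fixed point of the Riccati map and on a dual Riccati equation. The local errors are described by an orthogonal decomposition of non-central Wishart matrices. The sign of the bias comes from operator concavity, and its size from an expansion of the matrix products.

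We use none of these tools. Let $p_n$ be the sample covariance, $P_n$ the exact one, and $e_n$ the smallest number such that $(1-e_n)P_n\leq p_n\leq (1+e_n)P_n$. The Riccati map is the signal noise covariance $R$ plus a minimum of positive affine maps. The minimum does not increase relative errors. The term $R$ carries no error and makes up a fixed fraction $1/\kappa$ of $P_{n+1}$. Therefore
$$
e_{n+1}\leq (1-1/\kappa)\,e_n+\text{local sampling error}.
$$
In any fixed direction, the local error is an average of $N$ independent centered scalar variables. The bias solves a linear recursion with the same contraction rate.

The ingredients have well-known antecedents. The description of the Riccati map as a minimum over gains is classical~\cite{anderson}, and Sinopoli et al.~\cite{sinopoli} used it to bound expected covariances. Contraction of Riccati maps is due to Bougerol~\cite{bougerol} for the Riemannian metric; see~\cite{liverani,lawson} for Thompson's metric. Lemma~\ref{lem-contract} is a version of the latter property without logarithms. It applies to singular matrices and is expressed by a norm, so no inverse moments of $p_n$ are required. The closed-loop inequality in Lemma~\ref{lem-expand} is the usual Lyapunov inequality of the Kalman filter, which is also central to~\cite{hoffmann,majda}. Majda and Tong~\cite{majda} compared ensemble covariances multiplicatively with Riccati solutions, for a filter with inflation. The link between concavity and under-bias appears in~\cite{furrer}. Our contribution is to show that these elementary ideas suffice for the whole theorem, and to obtain from them the extension in Theorem~\ref{th-partial}.

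The proof of the main theorem occupies Sections~\ref{sec-ricc}--\ref{sec-proof} and relies on no cited result. Section~\ref{sec-partial} and the appendix contain complements.

\subsection{Some basic notation}

We write $A'$ for the transpose of a matrix $A$, $\Vert A\Vert$ for its spectral norm, and $\I$ for the identity. Symmetric matrices are compared in the L\"owner order. For $Q>0$, the relative norm of a symmetric matrix $H$ is
$$
\vert H\vert_Q:=\Vert Q^{-1/2}HQ^{-1/2}\Vert=\min\{e\geq 0~:~-eQ\leq H\leq eQ\}.
$$
The last expression shows that
\begin{equation}\label{norms}
\Vert H\Vert\leq \Vert Q\Vert\,\vert H\vert_Q\qquad\text{and}\qquad
Q_1\leq t\,Q_2~\Longrightarrow~\vert H\vert_{Q_2}\leq t\,\vert H\vert_{Q_1}.
\end{equation}
For a real random variable $U$ we set $\Vert U\Vert_r:=\EE(\vert U\vert^r)^{1/r}$. The sample covariance of $N+1$ vectors $x^i$ with average $\overline{x}$ is $\frac1N\sum_{i}(x^i-\overline{x})(x^i-\overline{x})'$. The constants $\iota$, $c(r)$ and $N_0(r)$ depend on the model, but neither on the time $n$ nor on $N$.

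\section{Description of the models}

\subsection{The Kalman filter}

The signal $X_n\in\RR^d$ and the observation $Y_n\in\RR^{d_0}$ are given by
$$
X_{n+1}=AX_n+W_{n+1}\quad\text{and}\quad Y_n=BX_n+V_n .
$$
The variables $X_0,W_n,V_n$ are independent and Gaussian, with covariances $P_0,R,R_0>0$, and the noises are centered. For $P\geq 0$ we set
$$
S:=B'R_0^{-1}B,\qquad C(P):=R_0+BPB',\qquad K(P):=PB'C(P)^{-1},
$$
and we write the Riccati map as
$$
\Phi(P):=\Psi(P)+R\quad\text{with}\quad \Psi(P):=APA'-APB'C(P)^{-1}BPA'.
$$
The predicted and updated covariances of the Kalman filter satisfy
$$
P_{n+1}=\Phi(P_n)\quad\text{and}\quad \widehat{P}_n=(\I-K(P_n)B)P_n.
$$

\subsection{The Ensemble Kalman filter}

Fix $N\geq 1$. For $1\leq i\leq N+1$, let $\xi^i_0,\Wa^i_n,\Va^i_n$ be copies of $X_0,W_n,V_n$, independent of each other and of the signal and the observations. The particles evolve by
\begin{equation}\label{enkf}
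\widehat{\xi}^{\,i}_n=\xi^i_n+K(p_n)\left(Y_n-B\xi^i_n-\Va^i_n\right)
\quad\text{and}\quad
\xi^i_{n+1}=A\,\widehat{\xi}^{\,i}_n+\Wa^i_{n+1},
\end{equation}
where $p_n$ is the sample covariance of the $\xi^i_n$. We denote by $\widehat{p}_n$ that of the $\widehat{\xi}^{\,i}_n$. We let $\Fa_n$ be the $\sigma$-field generated by all the observations and by the $\xi^i_k$ with $k\leq n$.

\subsection{Some time-uniform estimates}

The following theorem is Theorem~2.1 of~\cite{dnr}. There, the hypothesis $S>0$ is implicit in the use of $S^{-1}$, and the last two estimates are stated for $N>d+1$.

\begin{theo}\label{th-main}
Assume that $S>0$, and let $N\geq 1$. For any $n\geq 1$ we have
\begin{equation}\label{main-1}
0<R\leq \EE(p_n)\leq P_n\leq AS^{-1}A'+R.
\end{equation}
For any $n\geq 0$ we have the bias estimate
\begin{equation}\label{main-2}
0\leq P_n-\EE(p_n)\leq \frac{\iota}{N}\,\I .
\end{equation}
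For any $r\geq 1$ we have the mean-error estimate
\begin{equation}\label{main-3}
\sup_{n\geq 0}\EE\left(\Vert p_n-P_n\Vert^r\right)^{1/r}\leq c(r)/\sqrt{N}.
\end{equation}
\end{theo}

The proof is given in Section~\ref{sec-proof}. It yields $\iota=16\,d^2\kappa^5\mu^2\Vert S\Vert$ and, for even $r$, $c(r)=d\,r^2\kappa^2\mu$, where
\begin{equation}\label{constants}
\kappa:=\vert AS^{-1}A'+R\vert_R\geq 1\quad\text{and}\quad \mu:=\sup_{n\geq 0}\Vert P_n\Vert\leq \Vert P_0\Vert\vee\Vert AS^{-1}A'+R\Vert .
\end{equation}
We also recover Corollary~2.2 of~\cite{dnr}. The proof is in the appendix.

\begin{cor}\label{cor-gain}
Assume that $S>0$. For any $N\geq 1$, the estimate \eqref{main-3} also holds with $p_n-P_n$ replaced by $\widehat{p}_n-\widehat{P}_n$ or by $K(p_n)-K(P_n)$, for another constant $c(r)$.
\end{cor}

The condition $S>0$ says that $B$ is injective, and it can be relaxed. The pair $(A,B)$ is called detectable if $A-LB$ has spectral radius less than $1$ for some matrix $L$. It is called observable if $\bigcap_{0\leq k<d}\ker(BA^k)=\{0\}$.

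\begin{theo}\label{th-partial}
Assume only that $(A,B)$ is detectable. Then $R\leq \EE(p_n)\leq P_n$ for $n\geq1$, and \eqref{main-2} holds, for every $N\geq 1$. The estimate \eqref{main-3} holds for $N\geq N_0(r)$. If $(A,B)$ is observable, it holds for every $N\geq 1$.
\end{theo}

Section~\ref{sec-partial} proves this theorem and shows that the threshold $N_0(r)$ cannot be removed in the detectable case.

\section{Riccati difference equations}\label{sec-ricc}

This section derives all that we need about $\Phi$ from a single identity.

\subsection{A completion of the square}

For a $(d\times d_0)$-matrix $L$ and $P\geq 0$, set
$$
\Psi_L(P):=(A-LB)P(A-LB)'+LR_0L'\geq 0.
$$
Expanding both sides gives
\begin{equation}\label{square}
\Psi_L(P)=\Psi(P)+Z_L(P)\,C(P)^{-1}Z_L(P)'\quad\text{with}\quad Z_L(P):=LC(P)-APB'.
\end{equation}
Consequently
\begin{equation}\label{min}
0\leq \Psi(P)\leq \Psi_L(P),\quad\text{and}\quad \Psi(P)=\Psi_L(P)\quad\text{for}\quad L=AK(P).
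\end{equation}
When $S>0$, the choice $L=AS^{-1}B'R_0^{-1}$ gives $A-LB=0$ and $LR_0L'=AS^{-1}A'$. Hence
\begin{equation}\label{bounds}
R\leq \Phi(P)\leq AS^{-1}A'+R\leq \kappa R\quad\text{for any } P\geq 0 .
\end{equation}

\subsection{Some regularity properties}

\begin{lem}\label{lem-contract}
Let $P>0$, $p\geq 0$ and $e:=\vert p-P\vert_P$. Then
$$
-e\,\Psi(P)\leq \Phi(p)-\Phi(P)\leq e\,\Psi(P).
$$
\end{lem}

\begin{proof}
We must show that $(1-e)\Psi(P)\leq\Psi(p)\leq(1+e)\Psi(P)$. Since $(1-e)P\leq p\leq (1+e)P$, for every $L$ we have
$$
(1-e)\,\Psi_L(P)\leq \Psi_L(p)\leq (1+e)\,\Psi_L(P).
$$
By \eqref{min}, the choice $L=AK(P)$ gives the upper bound. When $e\leq 1$, the choice $L=AK(p)$ gives the lower bound. When $e>1$, the lower bound holds because $\Psi\geq 0$.
\end{proof}

\begin{lem}\label{lem-expand}
Let $P,p\geq 0$, $D:=p-P$ and $\Ea(P):=A-AK(P)B$. Then
$$
\Phi(p)-\Phi(P)=\Ea(P)\left(D-DB'C(p)^{-1}BD\right)\Ea(P)'
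\quad\text{and}\quad \Ea(P)P\Ea(P)'\leq\Psi(P).
$$
\end{lem}

\begin{proof}
Take $L=AK(P)$. Then $\Psi(P)=\Psi_L(P)\geq \Ea(P)P\Ea(P)'$ and $Z_L(P)=0$. As $\Psi_L$ and $Z_L$ are affine, we get
$$
\Psi_L(p)=\Psi(P)+\Ea(P)D\Ea(P)'\quad\text{and}\quad Z_L(p)=-\Ea(P)DB'.
$$
Substitute these into \eqref{square} at the point $p$.
\end{proof}

\section{Ensemble covariance estimates}\label{sec-local}

This section bounds the error made in one step of the filter. From here on, $r\geq 2$ is an even integer, which is enough since $\Vert\cdot\Vert_r$ increases with $r$. We set
$$
\gamma:=d\,r^2/\sqrt{N}.
$$

\subsection{Gaussian sample covariances}

\begin{lem}\label{lem-gauss}
Let $x^1,\ldots,x^{N+1}\in\RR^d$ be fixed vectors with sample covariance $q$. Let $\zeta^i$ be independent centered Gaussian vectors with covariance $\Sigma\geq0$, and let $p$ be the sample covariance of the $x^i+\zeta^i$. Then $\EE(p)=q+\Sigma$. For any $Q>0$ such that $Q\geq q+\Sigma$, we have
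$$
\big\Vert\,\vert p-\EE(p)\vert_Q\,\big\Vert_r\leq\gamma .
$$
\end{lem}

\begin{proof}
Multiplying all vectors by $Q^{-1/2}$, we may assume that $Q=\I$. Fix $v\in\RR^d$ and set $\alpha^2:=v'qv$ and $\sigma^2:=v'\Sigma v$, so that $\alpha^2+\sigma^2\leq\Vert v\Vert^2$.

The number $Nv'pv$ is the squared length of the projection of $(v'x^i+v'\zeta^i)_i\in\RR^{N+1}$ onto the $N$-dimensional hyperplane of zero-sum vectors. The projection of $(v'x^i)_i$ has squared length $N\alpha^2$, so its coordinates are $(\alpha,\ldots,\alpha)$ in a suitable orthonormal basis of this hyperplane. In that basis we obtain
$$
v'pv\stackrel{law}{=}\frac1N\sum_{1\leq i\leq N}(\alpha+\sigma g_i)^2
$$
with independent standard Gaussian variables $g_i$. The mean is $\alpha^2+\sigma^2$, and this proves that $\EE(p)=q+\Sigma$.

The centered summands $U_i:=(\alpha+\sigma g_i)^2-(\alpha^2+\sigma^2)$ satisfy $\vert U_i\vert\leq \Vert v\Vert^2(1+g_i^2)$ by the Cauchy--Schwarz inequality. Since $\EE(g_i^{2r})=1\cdot3\cdots(2r-1)\leq r^r$, we have $\Vert U_i\Vert_r\leq 2r\Vert v\Vert^2$. We now use the standard moment count. In the expansion of $\EE((\sum_i U_i)^r)$, a nonzero term involves at most $r/2$ distinct indices. There are at most $N^{r/2}(r/2)^r$ such terms, and each is at most $\Vert U_1\Vert_r^r$ by H\"older's inequality. With $H:=p-\EE(p)$, this gives
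$$
\Vert v'Hv\Vert_r\leq r^2\,\Vert v\Vert^2/\sqrt{N}.
$$
Let $v$ and $w$ be the sum and the difference of the $k$-th and $l$-th unit vectors. Then $4H_{k,l}=v'Hv-w'Hw$ and $\Vert v\Vert^2+\Vert w\Vert^2=4$, so $\Vert H_{k,l}\Vert_r\leq r^2/\sqrt N$. We conclude by applying Minkowski's inequality in $L^{r/2}$ to $\Vert H\Vert^2\leq\sum_{k,l}H_{k,l}^2$.
\end{proof}

\subsection{Local errors}

With $L=AK(p_n)$, the recursion \eqref{enkf} reads
$$
\xi^i_{n+1}=\left((A-LB)\,\xi^i_n+LY_n\right)+\left(\Wa^i_{n+1}-L\Va^i_n\right).
$$
Given $\Fa_n$, this is the setting of Lemma~\ref{lem-gauss} with $q=(A-LB)p_n(A-LB)'$ and $\Sigma=LR_0L'+R$. By \eqref{min}, $q+\Sigma=\Phi(p_n)>0$. At time $0$ the lemma applies with $q=0$ and $\Sigma=P_0$. Define the local errors
$$
u_0:=\vert p_0-P_0\vert_{P_0}\quad\text{and}\quad u_{n+1}:=\vert p_{n+1}-\Phi(p_n)\vert_{\Phi(p_n)}.
$$
We have shown that $\EE(p_0)=P_0$, that $\Vert u_0\Vert_r\leq\gamma$, and that
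\begin{equation}\label{local}
\EE(p_{n+1}\,|\,\Fa_n)=\Phi(p_n)\quad\text{and}\quad \EE(u_{n+1}^r\,|\,\Fa_n)\leq\gamma^r .
\end{equation}

\section{Stochastic perturbation analysis}\label{sec-proof}

This section proves Theorem~\ref{th-main}. We set
$$
D_n:=p_n-P_n,\qquad e_n:=\vert D_n\vert_{P_n},\qquad \theta:=1-1/\kappa .
$$
By \eqref{bounds} we have $P_{n+1}\leq\kappa R$, and therefore
\begin{equation}\label{theta}
\Psi(P_n)=P_{n+1}-R\leq\theta P_{n+1}.
\end{equation}

\subsection{Mean-error estimates}

Lemma~\ref{lem-contract} and \eqref{theta} give the contraction
\begin{equation}\label{contract}
\vert \Phi(p_n)-P_{n+1}\vert_{P_{n+1}}\leq\theta\, e_n .
\end{equation}
By \eqref{bounds} we also have $\Phi(p_n)\leq\kappa R\leq\kappa P_{n+1}$. The triangle inequality and \eqref{norms} now yield
$$
e_{n+1}\leq\theta\, e_n+\kappa\, u_{n+1},\qquad e_0=u_0 .
$$
Taking $L^r$ norms and using \eqref{local}, we obtain
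\begin{equation}\label{relative}
\sup_{n\geq0}\Vert e_n\Vert_r\leq\frac{\kappa\gamma}{1-\theta}=\frac{d\,r^2\kappa^2}{\sqrt N}.
\end{equation}
Since $\Vert D_n\Vert\leq\mu\, e_n$, this proves \eqref{main-3}.

\subsection{Under-bias property}\label{sec-bias}

Let $b_n:=P_n-\EE(p_n)$. By \eqref{local}, $\EE(p_{n+1})=\EE(\Phi(p_n))\geq R$. Taking expectations in Lemma~\ref{lem-expand}, we find that $b_0=0$ and
\begin{equation}\label{bias}
b_{n+1}=\Ea(P_n)\,(b_n+T_n)\,\Ea(P_n)'\quad\text{with}\quad T_n:=\EE\left(D_nB'C(p_n)^{-1}BD_n\right)\geq0 .
\end{equation}
Thus $b_n\geq0$ by induction. Together with \eqref{bounds}, this proves \eqref{main-1}.

For the upper bound, note that
$$
B'C(p_n)^{-1}B\leq S\leq\mu\Vert S\Vert\,P_n^{-1}\quad\text{and}\quad D_nP_n^{-1}D_n\leq e_n^2\,P_n .
$$
Hence $T_n\leq\tau P_n$ with $\tau:=\mu\Vert S\Vert\sup_k\EE(e_k^2)$. If $b_n\leq\kappa\tau P_n$, then \eqref{bias}, the inequality of Lemma~\ref{lem-expand} and \eqref{theta} give
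$$
b_{n+1}\leq(\kappa+1)\,\tau\,\Psi(P_n)\leq(\kappa+1)\,\theta\,\tau P_{n+1}\leq\kappa\tau P_{n+1}.
$$
So $b_n\leq\kappa\tau P_n\leq\kappa\tau\mu\,\I$ for all $n$. By \eqref{relative} with $r=2$, we have $\tau\leq16\,d^2\kappa^4\mu\Vert S\Vert/N$. This gives \eqref{main-2} and completes the proof of Theorem~\ref{th-main}.\qed

\section{Partially observed signals}\label{sec-partial}

This section proves Theorem~\ref{th-partial}. The condition $S>0$ was used above only through \eqref{bounds}. We denote by $\Phi_n$ the $n$-th iterate of $\Phi$. For any $L$, with $F:=A-LB$, iterating \eqref{min} gives
\begin{equation}\label{frozen}
\Phi_n(P)\leq F^nP(F^n)'+\sum_{0\leq k<n}F^k(R+LR_0L')(F^k)' .
\end{equation}

\subsection{Detectable models}

Choose $L$ such that $F$ has spectral radius less than $1$. By \eqref{frozen}, $\mu=\sup_n\Vert P_n\Vert$ is finite. We redefine $\kappa:=\sup_{n\geq1}\vert P_n\vert_R\in[1,\infty)$ and $\theta:=1-1/\kappa$, so that \eqref{theta} and \eqref{contract} still hold. In particular $\Phi(p_n)\leq(1+e_n)P_{n+1}$, and hence
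$$
e_{n+1}\leq\theta e_n+(1+e_n)\,u_{n+1}.
$$
Conditioning on $\Fa_n$ and using \eqref{local}, we get
$$
\Vert e_{n+1}\Vert_r\leq(\theta+\gamma)\Vert e_n\Vert_r+\gamma .
$$
So $e_n$ has finite moments for every $N$. If $N\geq N_0(r):=4\kappa^2d^2r^4$, then $\gamma\leq1/(2\kappa)$ and $\sup_n\Vert e_n\Vert_r\leq2\kappa\gamma$. This proves \eqref{main-3}.

The argument of Section~\ref{sec-bias} gives $R\leq\EE(p_n)\leq P_n$ for all $n,N\geq1$, and it gives \eqref{main-2} for $N\geq N_0(2)$. For smaller $N$, we use $b_n\leq P_n\leq(\mu N_0(2)/N)\,\I$.

\subsection{Observable models}

We use the pole assignment theorem~\cite{wonham} in the following form: if $(A,B)$ is observable, there is a real matrix $L$ such that $(A-LB)^d=0$. The pair is then detectable, and \eqref{frozen} shows that $\Phi_d(P)$ is bounded uniformly over $P\geq0$. It remains to treat $N<N_0(r)$, and for this it suffices to bound $\sup_n\EE(\Vert p_n\Vert^r)$. We use a multiplicative comparison in the spirit of~\cite{majda}.

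Applying \eqref{min} with $L=AK(P)$ shows that, for $p,P\geq 0$ and $t\geq1$,
$$
p\leq tP~\Longrightarrow~\Phi(p)\leq\Psi_L(p)+R\leq t\,\Phi(P).
$$
Since $p_0\leq(1+u_0)P_0$ and $p_{j+1}\leq(1+u_{j+1})\Phi(p_j)$, we obtain by induction
$$
p_n\leq P_n\prod_{0\leq j\leq n}(1+u_j)\quad (n<d),\qquad
p_n\leq\Phi_d(p_{n-d})\prod_{n-d<j\leq n}(1+u_j)\quad (n\geq d).
$$
By \eqref{local} and successive conditioning, each product has $L^r$ norm at most $(1+dr^2)^d$. This completes the proof of Theorem~\ref{th-partial}.\qed

\subsection{A counterexample}

Under detectability alone, \eqref{main-3} can fail for fixed $N$ and large $r$. Take $d=2$, $d_0=1$, $A=\mathrm{diag}(0,1/2)$, $B=(1,0)$, $R=P_0=\I$ and $R_0=1$. This model is detectable, with $L=0$. Let $x_n,y_n\in\RR^N$ be the centered first and second components of the ensemble $(\xi_n^i)_i$, written in a fixed orthonormal basis of the zero-sum hyperplane. Then \eqref{enkf} gives
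$$
y_{n+1}=G_ny_n+w_{n+1}\quad\text{with}\quad G_n:=\frac12\left(\I-\frac{(x_n+v_n)\,x_n'}{N+\Vert x_n\Vert^2}\right),
$$
where $x_n,v_n,w_{n+1}$ are independent standard Gaussian vectors, independent of $y_n$. By rotational invariance, $\lambda:=\EE(\Vert G_nz\Vert^{2r})$ is the same for all unit vectors $z$ and all $n$. Jensen's inequality, applied to $w_{n+1}$, gives $\EE(\Vert y_{n+1}\Vert^{2r})\geq\lambda\,\EE(\Vert y_n\Vert^{2r})$. The variable $\Vert G_nz\Vert$ is unbounded, so $\lambda>1$ for large $r$. Since $\Vert p_n\Vert\geq\Vert y_n\Vert^2/N$, we then have $\EE(\Vert p_n\Vert^r)\to\infty$, while $P_n$ stays bounded.

\section*{Appendix}

\subsection*{Proof of Corollary~\ref{cor-gain}}

Let $\widehat{\Psi}(P):=(\I-K(P)B)P$. This is the map $\Psi$ for $A=\I$, so the results of Section~\ref{sec-ricc} apply to it. They give $\widehat{\Psi}(P)\leq S^{-1}$ and
$$
\Vert\widehat{\Psi}(p_n)-\widehat{P}_n\Vert\leq\Vert S^{-1}\Vert\, e_n .
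$$
Given $\Fa_n$, the updating step in \eqref{enkf} is in the setting of Lemma~\ref{lem-gauss}, with $q+\Sigma=\widehat{\Psi}(p_n)$. Taking $Q=S^{-1}$, we get
$$
\EE\left(\Vert\widehat{p}_n-\widehat{\Psi}(p_n)\Vert^r\right)^{1/r}\leq\Vert S^{-1}\Vert\,\gamma .
$$
With \eqref{relative}, these two bounds prove the first assertion. For the second, observe that
$$
K(p_n)-K(P_n)=(\I-K(P_n)B)\,(p_n-P_n)\,B'C(p_n)^{-1},
$$
as one checks by multiplying on the right by $C(p_n)$. Here $\Vert C(p_n)^{-1}\Vert\leq\Vert R_0^{-1}\Vert$ and $\Vert K(P_n)\Vert\leq\mu\Vert B\Vert\Vert R_0^{-1}\Vert$, so the claim follows from \eqref{main-3}.\qed

\end{document}
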